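\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\wM}{\widetilde M}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\dist}{dist}

\title{On minimal surfaces of finite topology in $M\times\mathbb R$,
for $M$ negatively curved with finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete hyperbolic surface of finite area. We prove that a
properly immersed minimal surface in $M\times\rr$ has finite total curvature if
and only if it has finite topology. The total curvature is then a multiple of
$2\pi$, and each end is asymptotic to a horizontal cusp, to a vertical cylinder
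over a closed geodesic, or to vertical halfplanes over an ideal polygon whose
vertices are cusps of $M$. We do not assume embeddedness, a curvature bound or
any behaviour at infinity. The result holds in every codimension: $M$ can be any
complete manifold of finite volume and pinched negative curvature.
\end{abstract}

\section{Introduction}

By the work of Osserman \cite{O}, a complete minimal surface of finite total
curvature in $\rr^3$ is described by meromorphic data on a compact Riemann
surface. A basic problem is to decide when the topology alone forces the total
curvature to be finite. Meeks and Rosenberg \cite{MR1,MR2} proved that this
happens for properly embedded surfaces in complete flat three-manifolds that are
not simply connected. Collin \cite{Co} proved it for properly embedded surfaces
in $\rr^3$ with at least two ends.

Hauswirth and Rosenberg \cite{HR} extended Osserman's theory to $\hh\times\rr$;
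see also \cite{HNST}, and \cite{Po} for variable curvature. Finite topology is
not sufficient there, as a horizontal slice shows. The characterization of
finite total curvature by Hauswirth, Menezes and Rodr\'iguez \cite{HMR} requires
in addition that each end be asymptotic to a polygon at infinity.

For periodic surfaces in $\hh\times\rr$ more can be expected. Hauswirth and
Menezes \cite{HM} described the proper ends of finite total curvature in
$M\times\mathbb S^1$, where $M$ is a hyperbolic surface of finite topology.
Collin, Hauswirth and Rosenberg \cite{CHR} proved that every proper annular end
in $M\times\mathbb S^1$ has finite total curvature if $M$ has finite area. For a
closed surface $M$, Meeks and Rosenberg \cite{MR3} had shown that properly
embedded minimal surfaces of finite topology in $M\times\rr$ have linear area
growth, which gives finite total curvature when $M$ is hyperbolic.

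In the last two results the ends of the ambient space have cross sections of
bounded diameter, so a surface can diverge in only one direction. In this work
we consider $M\times\rr$ when $M$ has cusps. Here a single end can go up, go
down and enter the cusps any number of times. We prove that \emph{every properly
immersed minimal surface $\Sigma$ of finite topology in $M\times\rr$ has finite
total curvature}. More precisely,
$$
\int_\Sigma K\,dA=2\pi\big(\chi(\Sigma)-m\big),
$$
where $2m$ is the number of vertical halfplanes to which $\Sigma$ is asymptotic,
and we describe all the ends (Theorem \ref{main}). The proof works for any
complete $M$ of finite volume and pinched negative curvature, in any dimension.
The conclusion fails if $M$ is allowed to have a funnel, and it fails in
$M\times\rr^2$ and in $M\times M$ (Remark \ref{sharp}).

The main difficulty is that an annular end might enter the cusps infinitely many
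times, at larger and larger heights. We show that a piece of the end which goes
infinitely deep in a cusp at bounded height must also cross the level zero. So
there are finitely many such pieces, and this confines the lifted end. The
confinement allows us to construct a proper superharmonic function of
logarithmic growth, which controls both the area and the conformal type.

Several tools are adapted from earlier work. The test functions in Lemmas
\ref{wall} and \ref{hull} replace the barriers of \cite{CHR} and of Sa Earp and
Toubiana \cite{ST}. The superharmonic function is modelled on those of Collin,
Kusner, Meeks and Rosenberg \cite{CKMR} in $\rr^3$. Once the total curvature is
known to be finite, we describe the ends with the decay estimate of Minsky
\cite{Mi}, as is done in \cite{HR,HNST,HM}.

\section{Preliminaries}

Let $M=\wM/\Gamma$ be a complete Riemannian manifold of dimension at least two,
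with finite volume and sectional curvatures in $[-a^2,-1]$. Here $(\wM,g)$ is
the universal cover. We recall the structure of $M$ (see \cite{Eb,Bo}).

Let $\mathcal P\subset\partial_\infty\wM$ be the set of fixed points of the
parabolic elements of $\Gamma$. It is empty if $M$ is compact. There is a
$\Gamma$-invariant, locally finite family of pairwise disjoint closed horoballs
$H_p$, centered at the points $p\in\mathcal P$, such that $\Gamma$ acts
cocompactly on the complement of their interiors. Write $H_p=\{b_p\geq0\}$,
where $b_p$ is a Busemann function that increases towards $p$. The \emph{depth}
$\beta$ is the function equal to $b_p$ on each $H_p$ and to zero elsewhere. It
is $1$-Lipschitz and descends to a proper function on $M$. By shrinking the
horoballs we can make their projections miss any given compact set of $M$.

A nontrivial element of $\Gamma$ is either loxodromic or parabolic. In the first
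case it translates a geodesic and fixes no point of $\mathcal P$. In the second
case it fixes exactly one point $p\in\mathcal P$ and preserves $b_p$.

The convex hull of a $\lambda$-quasiconvex subset of $\wM$ lies within a
distance of that subset which depends only on $\lambda$ and $a$. This is due to
Anderson \cite{An} and Bowditch \cite[Proposition 2.5.4]{Bo}. Since geodesic
hexagons are uniformly thin, there is a constant $\sigma=\sigma(a)$ with the
following property.
\begin{quote}
$(*)$ If any two points of $Q\subset\wM$ are joined in $Q$ by a path made of at
most five geodesic segments, then every point of the closed convex hull of $Q$
is at distance at most $\sigma$ from $Q$.
\end{quote}

Now let $X=(F,h)$ be a minimal immersion of a surface in $\wM\times\rr$. We
write $\nabla$, $\Delta$ and $K$ for the gradient, Laplacian and curvature of
the induced metric. A function on $\wM$ is regarded as a function on the surface
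by composing with $F$. Both $F$ and $h$ are harmonic. Hence
$\Delta f=\sum_i\operatorname{Hess}f(dF(e_i),dF(e_i))$ for a function $f$ on
$\wM$ and an orthonormal frame $e_1,e_2$. Put
$$
\nu=1-|\nabla h|^2=|dF(e_1)\wedge dF(e_2)|^2 .
$$
The Gauss equation gives
\begin{equation}\label{gauss}
K\leq-\nu\leq0 .
\end{equation}

For a function $r$ with unit gradient in $\wM$, put
$$
v_r=2-|\nabla r|^2-|\nabla h|^2\geq\nu .
$$
This is the trace of $g-dr^2$ on the surface. The Gram matrix of $\nabla r$ and
$\nabla h$ has eigenvalues in $[0,1]$, with sum $2-v_r$. Therefore
\begin{equation}\label{gram}
(1-v_r)(x^2+y^2)\leq|x\nabla r+y\nabla h|^2\leq x^2+y^2
\qquad(x,y\in\rr).
\end{equation}
Let $r$ be the distance to a point, and let $b$ be a Busemann function that
increases towards its center. The function $b$ is $C^2$ \cite{HI}. By Hessian
comparison,
\begin{equation}\label{lap}
\Delta r\geq v_r\geq\nu,\qquad \Delta b\leq-v_b\leq-\nu .
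\end{equation}

We localize in height with the function
$$
\kappa(t)=-2\log\cos(t/2),\qquad |t|<\pi .
$$
It is nonnegative, vanishes at $0$, tends to $+\infty$ at $\pm\pi$, and
satisfies $\kappa''=\frac12(1+\kappa'^2)$. At a critical point of
$r\pm\kappa(h-t_0)$ the Gram matrix has rank at most one. Its trace
$(1+\kappa'^2)|\nabla h|^2$ is then at most $1$. So at such a point
\begin{equation}\label{crit}
v_r\geq1\qquad\mbox{and}\qquad
\Delta\kappa(h-t_0)=\kappa''|\nabla h|^2\leq\tfrac12 .
\end{equation}

Finally, let $d$ be the distance to a closed convex set
$\mathcal C\subset\wM$. Outside $\mathcal C$ it is $C^1$ with unit gradient, but
it need not be $C^2$. However, near each $x\notin\mathcal C$ there is a smooth
function $r$ with
\begin{equation}\label{support}
r\leq d,\qquad r(x)=d(x),\qquad
\operatorname{Hess}_x r=\tanh d(x)\,(g-dr^2).
\end{equation}
Indeed, $f=\sinh d$ satisfies $f''\geq f$ weakly along unit speed geodesics.
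When $\mathcal C$ is a segment this is Hessian comparison. In general, along a
segment $\overline{yz}$ the function $d$ is at most the distance to the segment
joining the projections of $y$ and $z$ on $\mathcal C$, with equality at $y$ and
$z$, and the inequality follows. Consequently
$$
f(\exp_x\xi)\geq f(x)\cosh|\xi|+df_x(\xi)\frac{\sinh|\xi|}{|\xi|}.
$$
The right hand side is smooth and has Hessian $f(x)g$ at $x$. Writing it as
$\sinh r$ we obtain \eqref{support}.

\section{Main results}

We first study one end. Let $E\cong\mathbb S^1\times[0,\infty)$ be a properly
immersed minimal annulus in $M\times\rr$. Choose the horoballs so that their
projections miss the projection of $\partial E$.

The image of $\pi_1(E)$ in $\Gamma$ is a cyclic group
$G=\langle\psi\rangle$, possibly trivial. Let $\wE$ be the covering of $E$ with
group $G$, and let $(F,h):\wE\to\wM\times\rr$ be the equivariant lift.
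Properness means that the sets $\{\beta\leq L,\ |h|\leq T\}\subset\wE$ are
compact modulo $G$.

If $\psi$ is parabolic, let $p_0$ be its fixed point and put
$\mathcal P'=\mathcal P\setminus\{p_0\}$. Otherwise put
$\mathcal P'=\mathcal P$. In all cases $G$ acts freely on $\mathcal P'$. For
$p\in\mathcal P'$ define
$$
D_p=F^{-1}(H_p)\subset\wE .
$$
The image of a compact set $A\subset\wE$ meets finitely many horoballs, so $D_p$
meets only finitely many $G$-translates of $A$. It follows that the map
$(b_p,h):D_p\to\rr^2$ is proper.

\begin{lemma}\label{wall}
Let $p\in\mathcal P'$. If $D_p$ contains a point at height $t_0$, then it
contains a point where $b_p=0$ and $|h-t_0|<\pi$. In particular, for each $T$
there are only finitely many $p\in\mathcal P'$ modulo $G$ such that $D_p$ meets
$\{|h|\leq T\}$.
\end{lemma}

\begin{proof}
The function $b_p+\kappa(h-t_0)$ is nonnegative and proper on
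$D_p\cap\{|h-t_0|<\pi\}$, so it has a minimum. If $b_p>0$ at the minimum, this
is an interior minimum. By \eqref{lap} and \eqref{crit} the Laplacian there is
at most $-1+\frac12$, which is impossible.

Hence, if $D_p$ meets $\{|h|\leq T\}$, it meets $\{\beta=0,\ |h|\leq T+\pi\}$.
This set is compact modulo $G$, and the family of horoballs is locally finite.
\end{proof}

\begin{lemma}\label{hull}
Let $d$ be the distance to a closed convex subset of $\wM$. Let
$\Omega\subset\wE$ be closed and let $z\in\Omega$. Suppose that
$$
Z=\Omega\cap\{d\geq1,\ |h-h(z)|\leq\pi\}
$$
lies in the interior of $\Omega$ and misses $\partial\wE$. Suppose also that
either $Z$ is compact, or $\Omega$ and $d$ are $G$-invariant and $Z$ is compact
modulo $G$. Then $d(z)<1$.
\end{lemma}

\begin{proof}
Suppose $d(z)\geq1$. Then the function $d-\kappa(h-h(z))$ attains its maximum
over $\Omega\cap\{|h-h(z)|<\pi\}$ at some point $z'\in Z$. Take $r$ as in
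\eqref{support} at the point $F(z')$. The function $r-\kappa(h-h(z))$ also has a
local maximum at $z'$. By \eqref{crit} its Laplacian there is at least
$\tanh1-\frac12>0$, a contradiction.
\end{proof}

The next lemma bounds the width of $D_p$ deep in the horoball. It is important
that the bound does not depend on the height.

\begin{lemma}\label{width}
Let $p\in\mathcal P'$, and let $\gamma$ be the geodesic ray from a point
$o\in\partial H_p$ to $p$. For each $T$ there is $L>0$ such that
$$
\dist(F,\gamma)\leq\sigma+2\qquad\mbox{on }D_p\cap\{|h|\leq T,\ b_p\geq L\}.
$$
\end{lemma}

\begin{proof}
The set $A=\{o\}\cup F(D_p\cap\{b_p=0,\ |h|\leq T+\pi\})$ is a compact subset of
$\partial H_p$. Let $V$ be the union of the rays from the points of $A$ to $p$.
For $n>0$ the set $Q=V\cup\{b_p\geq n\}\subset\wM$ satisfies the hypothesis of
$(*)$. Let $d$ be the distance to its closed convex hull.

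Apply Lemma \ref{hull} to $\Omega=D_p$ and a point $z\in D_p$ with
$|h(z)|\leq T$. The hypotheses hold because $0<b_p<n$ on $Z$. We get
$\dist(F(z),Q)<\sigma+1$. Taking $n>b_p(z)+\sigma+1$ we conclude that
$\dist(F(z),V)<\sigma+1$. The rays that form $V$ converge to $\gamma$ uniformly
as $b_p\to\infty$, and the lemma follows.
\end{proof}

\begin{definition}
A point $p\in\mathcal P'$ is a \emph{vertex} of $\wE$ if $b_p$ is unbounded on
$D_p\cap\{|h|\leq T\}$ for some $T$.
\end{definition}

\begin{lemma}\label{vertices}
If $p$ is a vertex, then $D_p$ meets $\{h=0\}$. Consequently $\wE$ has finitely
many vertices modulo $G$.
\end{lemma}

\begin{proof}
Suppose that $h$ does not vanish on $D_p$. Then $D^+=D_p\cap\{h>0\}$ is open and
closed in $D_p$. After a reflection in the height, we may assume that $b_p$ is
unbounded on $D^+\cap\{h\leq T\}$ for some $T>0$.

Take $o$ and $\gamma$ as in Lemma \ref{width}, and put $r=\dist(\cdot,o)$ and
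$c=\sigma+2$. The function $r-b_p$ is nonnegative and $2$-Lipschitz on $\wM$,
and it vanishes on $\gamma$. By Lemma \ref{width} there is $L>0$ such that
$$
0\leq r-b_p\leq2c\qquad\mbox{on }D^+\cap\{h\leq T+c,\ b_p\geq L\}.
$$
Put $B=16(T+c+1)$. Choose $z\in D^+$ with $h(z)\leq T$ and $b_0:=b_p(z)>L+B$. On
the compact set $\Omega=D^+\cap\{h\leq T+c,\ |b_p-b_0|\leq B\}$ consider
$$
f=h-\frac18(r-b_p)+\frac1{16}\,j(b_p-b_0),\qquad j(x)=\sqrt{1+x^2}.
$$
We have $f(z)\leq T+\frac1{16}$. Where $h=T+c$ or $|b_p-b_0|=B$ we have
$f\geq T+\frac34c+\frac1{16}$. So $f$ has an interior minimum.

Since $|j'|\leq1$, at this minimum $|\nabla h|\leq\frac28+\frac1{16}<\frac12$,
and so $\nu>\frac34$. Using $j''\leq1$ and \eqref{lap} we find
$$
\Delta f=-\frac18\Delta r+\Big(\frac18+\frac{j'}{16}\Big)\Delta b_p
+\frac{j''}{16}|\nabla b_p|^2\leq-\frac\nu8+\frac1{16}<0 .
$$
This contradiction proves the first assertion. The second follows from Lemma
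\ref{wall}.
\end{proof}

\begin{lemma}\label{convex}
There are a $C^2$ function $q$ on $E$ and a constant $C$ such that
$$
|\nabla q|\leq1,\qquad\Delta q\geq\nu,\qquad|q|\leq\beta+C .
$$
\end{lemma}

\begin{proof}
We define a function $q$ on $\wM$ and a closed convex set $Q_0$ that contains
$F(\partial\wE)$.
\begin{itemize}
\item If $\psi$ is trivial, $-q$ is any Busemann function and $Q_0$ is a large
ball.
\item If $\psi$ is loxodromic, $-q$ is the average of two Busemann functions
centered at the two endpoints of its axis, and $Q_0$ is a large tube around the
axis.
\item If $\psi$ is parabolic, $-q=b_{p_0}$ and $Q_0=\{b_{p_0}\geq-R\}$ with
$R>0$ large.
\end{itemize}
In each case $q$ and $Q_0$ are $G$-invariant, and $|q|-\beta$ is bounded above
on $Q_0$. So $q$ defines a function on $E$ with $|\nabla q|\leq1$, and
$\Delta q\geq\nu$ by \eqref{lap}.

For each vertex $p$ choose a geodesic ray $\ell_p$ from a point of $Q_0$ to $p$,
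equivariantly under $G$. Put
$$
Y=Q_0\cup\bigcup_p\ell_p,\qquad Q_n=Y\cup\bigcup_p\{b_p\geq n\}\quad(n\geq1),
$$
where the unions are over the vertices. The set $Q_n$ is $G$-invariant and
satisfies the hypothesis of $(*)$. Let $d$ be the distance to its closed convex
hull.

We check that $\beta$ is bounded on $\wE\cap\{d\geq1,\ |h|\leq T\}$. If $\psi$
is parabolic, the image of this set misses $H_{p_0}\subset Q_0$. By Lemma
\ref{wall}, the set meets finitely many $D_p$ modulo $G$. If $p$ is a vertex,
then $b_p<n$ on it. If $p$ is not a vertex, then $b_p$ is bounded above on it by
definition. So the set is compact modulo $G$, and it misses $\partial\wE$.

Lemma \ref{hull} with $\Omega=\wE$ now gives $\dist(F,Q_n)<\sigma+1$. Every
point $x\in\wM$ is at distance at least $n-\beta(x)$ from all the sets
$\{b_p\geq n\}$. Letting $n\to\infty$ we obtain
\begin{equation}\label{trap}
\dist(F,Y)\leq\sigma+1\qquad\mbox{on }\wE .
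\end{equation}

At arclength $s$ along $\ell_p$ we have $|q|\leq s+C$ and
$\beta\geq b_p\geq s-C$. By Lemma \ref{vertices} one constant works for all the
vertices. Thus $|q|-\beta$ is bounded above on $Y$. It is $2$-Lipschitz, so by
\eqref{trap} it is bounded above on $F(\wE)$.
\end{proof}

Fix a smooth function $\Psi$ on $\rr$ with $\Psi=0$ on $(-\infty,1]$,
$0\leq\Psi''\leq1$ everywhere, and $\Psi''=1$ on $[2,\infty)$. Then
$2\Psi-\Psi'^2$ is nonnegative and bounded. Define
$$
\rho=\sqrt{h^2+2\Psi(\beta)} .
$$
This is the restriction of a proper $1$-Lipschitz function on $M\times\rr$, and
$\beta\leq\rho+2$. The function $\log\rho$ need not be superharmonic over the
compact part of $M$. We use $q$ to correct it.

\begin{lemma}\label{area}
On a subend of $E$ there is a $C^2$ superharmonic function $U$ such that
$U-\log\rho\to0$ at infinity. Moreover, the area of $E\cap\{\rho\leq R\}$ is
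$O(R^2)$.
\end{lemma}

\begin{proof}
Define $\mu=v_\beta$ where $\Psi'(\beta)\geq2$, and $\mu=\nu$ elsewhere. We
claim that there is a constant $C_0$ such that, for $\rho\geq1$,
\begin{equation}\label{rho}
1-\mu-\frac{C_0}\rho\leq|\nabla\rho|^2\leq1,\qquad
\rho^2\Delta\log\rho\leq2\nu-\mu+\frac{2C_0}\rho .
\end{equation}
We have
\begin{align*}
\rho\nabla\rho&=\Psi'\nabla\beta+h\nabla h,\\
\rho^2\Delta\log\rho&=|\nabla h|^2+\Psi''|\nabla\beta|^2+\Psi'\Delta\beta
-2|\nabla\rho|^2 .
\end{align*}
Suppose first that $\Psi'\geq2$. Since $\Psi'^2+h^2=\rho^2+O(1)$, the gradient
estimate follows from \eqref{gram}. Then \eqref{lap} gives
$$
\rho^2\Delta\log\rho\leq(2-\mu)-2\mu-2|\nabla\rho|^2\leq-\mu+2C_0/\rho .
$$
Suppose now that $\Psi'<2$. Then $\beta$ is bounded, $h^2=\rho^2+O(1)$, and
$|\nabla\rho|^2=|\nabla h|^2+O(1/\rho)=1-\mu+O(1/\rho)$. Hence
$$
\rho^2\Delta\log\rho\leq(2-\nu)-2|\nabla\rho|^2\leq\nu+2C_0/\rho .
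$$
As $\mu=\nu$ here, \eqref{rho} is proved.

For a constant $B>0$ to be chosen, put
$$
U=\log\rho-\frac{4q}{\rho^2}-\frac B\rho,\qquad
\theta=1+\frac{8q}{\rho^2}+\frac B\rho .
$$
By Lemma \ref{convex}, $|q|\leq2\rho$ for large $\rho$. So $U-\log\rho\to0$ and
$\theta\to1$ at infinity. Differentiating,
\begin{align*}
\rho\nabla U&=\theta\nabla\rho-\frac4\rho\nabla q,\\
\rho^2\Delta U&=\theta\rho^2\Delta\log\rho-4\Delta q
+\frac{16}\rho\langle\nabla q,\nabla\rho\rangle
-\Big(\frac{16q}{\rho^2}+\frac B\rho\Big)|\nabla\rho|^2 .
\end{align*}
Take $\rho$ so large that $\frac12\leq\theta\leq2$. From \eqref{rho} and
$\Delta q\geq\nu$ we get
$$
\rho^2\Delta U\leq-\frac\mu2+\frac{4C_0+48-B|\nabla\rho|^2}\rho .
$$
Choose $B=4C_0+49$. By \eqref{rho} the last numerator is at most
$-1+B\mu+BC_0/\rho$. Therefore, after replacing $E$ by a subend with smooth
boundary,
$$
\rho^2\Delta U\leq-\frac\mu4\qquad\mbox{and}\qquad
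\rho^2|\nabla U|^2\geq\frac12-\mu .
$$
In particular $U$ is superharmonic, and
\begin{equation}\label{density}
\rho^{-2}\leq2|\nabla U|^2-8\Delta U .
\end{equation}

For $s>\max_{\partial E}U$, the function $\zeta=\min\{1,\max\{0,s+1-U\}\}$ has
compact support and equals $1$ on $\partial E$. The divergence theorem gives
$$
\int_E\zeta\,(-\Delta U)\,dA+\int_{\{s\leq U\leq s+1\}}|\nabla U|^2\,dA=\Phi,
$$
where $\Phi$ is the flux of $\nabla U$ entering $E$ through $\partial E$. Both
terms are nonnegative and $\Phi$ does not depend on $s$. So
$\int_E(-\Delta U)\,dA\leq\Phi$, and by \eqref{density}
$$
\int_{\{s\leq U\leq s+1\}}\rho^{-2}\,dA\leq10\Phi .
$$
Thus $\{s\leq U\leq s+1\}$ has area $O(e^{2s})$. Summing over the integers
$s\leq\log R+1$ we obtain the lemma.
\end{proof}

\begin{definition}
We say that the end $E$ is
\begin{itemize}
\item \emph{horizontal} if it has finite area, it diverges in a cusp of $M$, and
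$h$ has a finite limit;
\item \emph{cylindrical} if it is asymptotic to $\gamma\times[0,\infty)$ or to
$\gamma\times(-\infty,0]$, where $\gamma$ is a closed geodesic of $M$, possibly
multiply covered;
\item \emph{polygonal with $2m$ sides} if there are points $p_j\in\mathcal P$,
$j\in\mathbb Z$, with $p_j\neq p_{j-1}$ and $p_{j+2m}=\psi(p_j)$, such that the
geodesics $\gamma_j=\overline{p_{j-1}p_j}$ have the following property. For
large $c$, the set $E\cap\{|h|>c\}$ consists of $2m$ halfplanes. They are
asymptotic to the projections of $\gamma_j\times(c,\infty)$ for $j$ odd and of
$\gamma_j\times(-\infty,-c)$ for $j$ even. Outside a compact set, the rest of
$E$ consists of $2m$ strips, which join consecutive halfplanes and diverge in
the cusps given by the points $p_j$.
\end{itemize}
We call a geodesic $\gamma$ or $\gamma_j$ a \emph{top} geodesic if it is
approached as $h\to+\infty$, and a \emph{bottom} geodesic if it is approached as
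$h\to-\infty$.
\end{definition}

For example, the vertical plane over a geodesic that joins two cusps has a
polygonal end with two sides. We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a complete Riemannian manifold of finite volume, with sectional
curvatures in $[-a^2,-1]$. Let $X=(F,h):\Sigma\to M\times\rr$ be a proper
minimal immersion of a connected surface without boundary. Then $\Sigma$ has
finite total curvature if and only if it has finite topology. In this case:
\begin{enumerate}
\item $\Sigma$ is conformally a closed surface with finitely many points
removed, and its area in the ambient balls of radius $R$ about a fixed point is
$O(R^2)$.
\item Each end is horizontal, cylindrical or polygonal.
\item If the polygonal ends have $2m_1,\dots,2m_k$ sides, then
$$
\int_\Sigma K\,dA=2\pi\Big(\chi(\Sigma)-\sum_{i=1}^km_i\Big).
$$
\item For large $L$, the top geodesics and the bottom geodesics of $\Sigma$ have
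the same total length in $\{\beta\leq L\}\subset M$, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{proof}
The surface is complete, so finite total curvature implies finite topology by
Huber's theorem \cite{Hu}. Suppose from now on that $\Sigma$ has finite
topology. It is the union of a compact surface and finitely many annular ends.
Lemma \ref{area} gives the area bound in item 1. Let $E$ be one of the ends,
small enough that $U$ is defined on it and
$0\leq\frac32\log\rho\leq2U$.

\medskip
\noindent\textbf{Claim 1:} $E$ is conformally $\{|z|\geq1\}$. If its metric is
$\lambda^2|dz|^2$, then $\log\lambda\leq C\log|z|$ for $|z|\geq2$.

\smallskip
Parametrize $E$ conformally by $\{1\leq|z|<R_\infty\}$. The mean of $U$ on the
circle $|z|=R$ is a concave function of $\log R$, and it tends to $+\infty$ as
$R\to R_\infty$. Hence $R_\infty=\infty$ and this mean is $O(\log R)$.

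By Lemma \ref{area}, the function $\lambda^2\rho^{-3}$ is integrable for the
Euclidean measure. Moreover,
$$
\log\lambda=\tfrac12\log(\lambda^2\rho^{-3})+\tfrac32\log\rho
\leq\lambda^2\rho^{-3}+2U .
$$
The right hand side is nonnegative, and its mean on the annulus
$\{R/2\leq|z|\leq3R/2\}$ is $O(\log R)$. Since $K\leq0$, the function
$\log\lambda$ is subharmonic. The mean value inequality on the disks of radius
$R/2$ centered on $|z|=R$ proves the claim.

\medskip
Consider the holomorphic form $dw=2h_z\,dz$. Its real part is $dh$, and
\begin{equation}\label{flat}
|dw|^2=(1-\nu)\lambda^2|dz|^2 .
\end{equation}
By Claim 1 it is meromorphic at $z=\infty$. If it has a pole there, let $m+1$ be
its order. Otherwise put $m=0$.

\medskip
\noindent\textbf{Claim 2:} $E$ has finite total curvature, and the total
geodesic curvature of the circle $|z|=R$ tends to $2\pi m$ as $R\to\infty$.

\smallskip
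Let $I(\tau)$ be the mean of $\log(|z|\lambda)$ on the circle $|z|=e^\tau$. The
total geodesic curvature of this circle is $2\pi I'(\tau)$. The function $I$ is
convex, and $I(\tau)\leq C\tau$ for large $\tau$ by Claim 1. So $I'$ increases
to a finite limit $\alpha$. By the Gauss--Bonnet theorem, $E$ has finite total
curvature.

Now \eqref{gauss} gives $\int_E\nu\,dA<\infty$. By \eqref{flat}, the area of
$\{R\leq|z|\leq2R\}$ is therefore $O(R^{2m})$. By Jensen's inequality this area
is at least $2\pi\int_{\log R}^{\log2R}e^{2I}d\tau$. Hence $\alpha\leq m$.

If $dw$ has a pole, then \eqref{flat} gives $|z|\lambda\geq c|z|^m$ near
infinity, for some $c>0$. So $\alpha\geq m$. If $dw$ has no pole, we cap $E$
with a disk and apply the Cohn-Vossen inequality, which gives
$\alpha\geq0=m$. The claim is proved.

\medskip
Suppose that $dw$ has a pole, and shrink $E$ so that $dw$ has no zeros. Locally
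write $w=t+is$ with $t=h$. Let $\delta$ be the distance to $\partial E$ in the
complete flat metric $|dw|^2$.

\medskip
\noindent\textbf{Claim 3:} $|F_s|^2=1+|F_t|^2$, and $|F_t|\leq Ce^{-\delta/4}$
where $\delta\geq4$.

\smallskip
Write the induced metric as $e^{2u}|dw|^2$, so that $e^{-2u}=1-\nu$ and
$u\geq0$. By conformality $|F_s|^2=1+|F_t|^2=e^{2u}$. Let $\Delta_0$ be the flat
Laplacian. By \eqref{gauss},
$$
\Delta_0u=-Ke^{2u}\geq e^{2u}-1\geq2u .
$$
A point at distance $\delta$ from $\partial E$ is the center of an isometrically
immersed flat disk of radius $\delta$. Use coordinates $x,y$ centered at this
point.

On the unit disk, the function $u_1=\log\big(\sqrt8/(1-x^2-y^2)\big)$ satisfies
$\Delta_0u_1=\frac12e^{2u_1}\leq e^{2u_1}-1$ and is infinite on the boundary. So
$u-u_1$ cannot have a positive maximum. It follows that $u\leq\log\sqrt8<2$
where $\delta>1$.

If $\delta\geq4$, this bound holds on the square $|x|,|y|\leq\delta/2$. On this
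square $u_2=2(\cosh x+\cosh y)/\cosh(\delta/2)$ satisfies
$\Delta_0u_2\leq2u_2$, and $u_2\geq2$ on the boundary. By the maximum principle
$u\leq u_2$. At the center we get $u\leq8e^{-\delta/2}$, which proves the claim.

\medskip
We now describe the end. There are three cases.

\medskip
\noindent\textbf{Case 1:} $dw$ has no pole.

Then $h$ has a finite limit. By \eqref{flat} and the integrability of $\nu$, the
area of $E$ is finite. By properness $\beta\to\infty$. So the end is horizontal.
The flux of $\nabla h$ out of this end is zero.

\medskip
\noindent\textbf{Case 2:} $dw$ has a simple pole.

Since $h$ is single valued, the period of $dw$ is imaginary. So a subend is a
flat half-cylinder $\{\pm t\geq c,\ s\in\rr/l\mathbb Z\}$. By Claim 3, the
curves $F(t,\cdot)$ converge uniformly to a closed curve $\gamma$. The map $F$
is harmonic, with bounded gradient and bounded image. By elliptic estimates its
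translates in $t$ converge smoothly to the harmonic map
$(t,s)\mapsto\gamma(s)$. Hence $\gamma$ is a closed geodesic, and it has unit
speed by Claim 3. So the end is cylindrical. The flux of $\nabla h$ out of it is
$l$ if $\gamma$ is a top geodesic, and $-l$ if it is a bottom geodesic.

\medskip
\noindent\textbf{Case 3:} $dw$ has a pole of order $m+1\geq2$.

We use the local structure of such a pole (see \cite[\S7]{St}). A neighborhood
of the puncture is covered by $4m$ domains, in cyclic order, which a branch of
$w$ continued around the end maps conformally onto the halfplanes
$$
\{t>c\},\quad\{s>c\},\quad\{t<-c\},\quad\{s<-c\},\quad\{t>c\},\quad\dots
$$
Consecutive domains overlap in a quadrant. In these domains both $\delta$ and
$|w|$ are comparable to $|z|^m$. Taking $c$ large, Claim 3 gives
\begin{equation}\label{decay}
|F_t|\leq Ce^{-\epsilon(|t|+|s|)}
\end{equation}
for some $\epsilon>0$. Lift $F$ to $\wM$ along the chain of domains. After a
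full turn the lift changes by $\psi$, for the appropriate choice of generator.

Integrate \eqref{decay} in $t$ on the $j$-th halfplane of type $\{\pm t>c\}$. We
find a curve $\gamma_j:\rr\to\wM$ with
$$
\dist\big(F(t,s),\gamma_j(s)\big)\leq Ce^{-\epsilon(|t|+|s|)} .
$$
As in Case 2, $\gamma_j$ is a geodesic with unit speed. On the next halfplane,
which is of type $\{\pm s>c\}$, integrate \eqref{decay} over all $t\in\rr$. We
get
\begin{equation}\label{sync}
\dist\big(F(t,s),\gamma_j(s)\big)+\dist\big(F(t,s),\gamma_{j+1}(s)\big)
\leq Ce^{-\epsilon|s|}.
\end{equation}
So $\gamma_j$ and $\gamma_{j+1}$ have a common endpoint $p_j$. The ray $t=0$ in
this halfplane diverges in $E$ at height zero, so $\beta\to\infty$ along it by
properness. The same is then true along $\gamma_j$. Hence $\gamma_j$ eventually
stays in one of the horoballs, and $p_j$ is its center. The end is polygonal
with $2m$ sides.

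By \eqref{sync}, the geodesics $\gamma_j$ and $\gamma_{j+1}$ cross the
horosphere $\{b_{p_j}=L\}$ at the same value of $s$. As we go around the end,
$s$ increases along the top geodesics and decreases along the bottom ones. The
flux of $\nabla h$ out of the end is the period of $s$. For large $L$ it is
therefore the length in $\{\beta\leq L\}$ of the $m$ top geodesics minus that of
the $m$ bottom geodesics.

\medskip
Claim 1 completes item 1, and the three cases prove item 2. Claim 2 and the
Gauss--Bonnet theorem give the finiteness of the total curvature and item 3.
Since $h$ is harmonic, the fluxes of $\nabla h$ out of all the ends add up to
zero. This is item 4.
\end{proof}

\begin{remark}
All three types of ends occur. If $M$ is a surface with cusps, a slice has
horizontal ends. The vertical cylinder over a closed geodesic has cylindrical
ends. The regular ideal quadrilateral with vertices $-1,0,1,\infty$ is a
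fundamental domain of the thrice punctured sphere. The Scherk graph over it
\cite{CR} projects to a properly embedded plane with one polygonal end, four
sides and total curvature $-2\pi$.
\end{remark}

\begin{remark}
By item 3, the end of a properly immersed minimal plane is always polygonal.
Suppose that $\Gamma$ has finite index in $\mathrm{PSL}_2(\mathbb Z)$, and write
the vertices as reduced fractions $p_j=a_j/c_j$, with $\infty=1/0$. The distance
between the Ford horodisks at $p_{j-1}$ and $p_j$ is
$2\log|a_{j-1}c_j-a_jc_{j-1}|$. So item 4 becomes the arithmetic condition
$$
\prod_{j\ \mathrm{odd}}|a_{j-1}c_j-a_jc_{j-1}|
=\prod_{j\ \mathrm{even}}|a_{j-1}c_j-a_jc_{j-1}|,\qquad1\leq j\leq2m .
$$
\end{remark}

\begin{remark}\label{sharp}
Finite volume cannot be omitted, because a hyperbolic surface with a funnel has
infinite total curvature. Now let $M$ be a noncompact orientable hyperbolic
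surface of finite area. Properness cannot be replaced by completeness, as the
universal cover of a slice shows. The theorem fails in $M\times\rr^2$: if
$\gamma$ joins two cusps, then $\gamma\times\rr^2$ contains a proper helicoid.
It also fails in $M\times M$. This is a Stein surface, so it contains properly
immersed holomorphic disks \cite{DF}. These are complete and minimal, and they
have infinite total curvature by \cite{Hu}.

We have not treated the quotients of $\hh\times\rr$ in which $\Gamma$ also
translates the height, through a nonzero homomorphism $\Gamma\to\rr$. There $h$
is not defined on the quotient, and the proof of Lemma \ref{convex} does not
apply.
\end{remark}

\end{document}
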